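# DIVISIBILITY, RESOLUTION AND MINIMUM ABERRATION FOR FACTORIAL DESIGNS WITH QUANTITATIVE FACTORS

Claude

*Autonomous unpublished manuscript*

Designs with quantitative factors are ranked by the $\beta$ wordlength pattern, which measures aliasing degree by degree. This paper determines the best attainable pattern up to any degree $t$ whenever the run size $n$ exceeds a constant times $k^{t+2}\log k$, where $k$ is the number of factors. In this range the only obstacle is arithmetic. A balanced design of resolution at least $t+1$ exists if and only if explicit divisibility conditions hold, and the first $t$ terms of the minimum aberration pattern are obtained by rounding. The threshold does not depend on the numbers of levels, so the results cover mixed-level designs and Latin hypercubes. For $k\ge t$ factors at $s$ levels, the condition is that $p^{\lfloor t/(p-1)\rfloor}$ divides $n$ for every prime $p$ dividing $s$.

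**1. Introduction.** When the factors of an experiment are quantitative, the response is usually described by a polynomial, and effects of low degree matter most. Cheng and Ye (2004) turned this ordering into a design criterion through the $\beta$ wordlength pattern. Under their definition, a design has resolution at least $t+1$ when every polynomial of degree at most $t$ has the same average over its runs as over the full factorial. At resolution V, for instance, all effects in a second-order model are estimated orthogonally. Two questions follow. For given numbers of runs and levels, how high can the resolution be, and how small can the aberration be?

The answers differ from those for nominal factors. Consider the 36-run design for three three-level factors in Table 1. As an orthogonal array it has only strength two, and strength three is impossible because 27 does not divide 36. Yet its $\beta$ wordlength pattern is $(0,0,0,0,0,\frac12)$, so it has resolution VI. On the other hand, a six-run Latin hypercube cannot have even two orthogonal columns. Both facts reflect one formula. If $v_p(n)$ is the exponent of the prime $p$ in $n$, the natural limit on the resolution of an $s$-level design with $n$ runs is

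$$\min_{p\mid s}\,(p-1)\{v_p(n)+1\}. \tag{1.1}$$

This equals 6 in the first case and 2 in the second.

TABLE 1
*A 36-run design of resolution VI on $\{0,1,2\}^3$*

| Type of point | Number of points | Runs at each point |
|---|---|---|
| Vertex | 8 | 1 |
| Midpoint of an edge | 12 | 2 |
| Center of a face | 6 | 0 |
| Center of the cube | 1 | 4 |

Earlier work has mostly treated particular run sizes or low resolution. Cheng and Ye (2004) searched the projections of $L_{18}$. Tang and Xu (2014) studied level permutations of regular designs, and Wang and Xu (2022) improved on these by the Williams transformation. Latin hypercubes of resolution III and IV were constructed by Ye (1998), Steinberg and Lin (2006), Sun, Liu and Lin (2009) and Wang, Sun, Lin and Liu (2018), among others. Lin, Bingham, Sitter and Tang (2010) proved that a Latin hypercube with $n\ge4$ runs and two orthogonal columns exists exactly when $n\not\equiv2\pmod 4$. The coding method of Kuperberg (2006) gives any resolution when the numbers of runs and levels are powers of two. We know of no existence result for Latin hypercubes of resolution V or higher that covers general run sizes.

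For nominal factors more is known. Ray-Chaudhuri and Singhi (1988) showed that an orthogonal array of strength $t$ exists for every large multiple $n$ of $s^t$. Kuperberg, Lovett and Peled (2017) showed that $n\ge(ks)^{ct}$ is large enough, with $c$ an absolute constant. These results require $s^t\mid n$. They therefore apply neither to Latin hypercubes nor to run sizes that are admissible only for quantitative factors.

This paper answers both questions, up to any degree $t$, for all run sizes above a constant times $k^{t+2}\log k$. The constant depends only on $t$, and the numbers of levels may be arbitrary divisors of $n$. Section 2 rewrites the wordlength pattern in terms of integer moments and derives the bounds they impose. Section 3 prepares tools for changing these moments. Section 4 proves that the bounds are attained, and Section 5 discusses what remains open. The plan of the proof is to set aside switchable pieces, complete them to an approximate design, and then remove the error. It is borrowed from the absorption method for block designs [Keevash (2014); Glock, Kühn, Lo and Osthus (2023)].

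We close this section with notation. There are $k\ge2$ factors, and factor $j$ has levels $0,1,\dots,s_j-1$, where $s_j\ge2$. Let $\mathcal D$ be the full factorial and $U$ the uniform distribution on it. A *design* $D$ is a list of $n$ points of $\mathcal D$, with repetitions allowed. Throughout, each $s_j$ divides $n$, and $\lambda_j=n/s_j$. A design is *balanced* if every level of factor $j$ occurs $\lambda_j$ times. A balanced design with all $s_j=n$ is a Latin hypercube.

Let $C_{j,i}$ be the orthonormal polynomial of degree $i$, with positive leading coefficient, for the uniform distribution on the levels of factor $j$. For an index $a=(a_1,\dots,a_k)$ with $0\le a_j<s_j$, put

$$C_a(x)=\prod_j C_{j,a_j}(x_j),\qquad |a|=\sum_j a_j,\qquad s^a=\prod_j s_j^{a_j}.$$

Write $S_a(D)=\sum_{x\in D}C_a(x)$. The $\beta$ wordlength pattern is

$$\beta_r(D)=\frac1{n^2}\sum_{|a|=r}S_a(D)^2,\qquad r=1,2,\dots.$$

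The *resolution* is the least $r$ with $\beta_r>0$, and is infinite if there is none. *Minimum aberration* means minimizing $\beta_1,\beta_2,\dots$ in turn.

Fix $t\ge2$, and let $\mathcal T$ be the set of indices with $1\le|a|\le t$. An index is *mixed* if its support $\{j:a_j>0\}$ has at least two elements. Let $\mathcal M$ be the set of mixed indices in $\mathcal T$. Inequalities between indices are coordinatewise. The letters $K$ and $\delta$ denote positive constants that depend only on $t$ and may change from line to line.

**2. Factorial moments.** The sums $S_a$ are generally irrational. A change of basis shows that they are confined to a translate of a lattice.

DEFINITION 2.1. Let $B_a(x)=\prod_j\binom{x_j}{a_j}$. The *factorial moments* of a design $D$ are the integers $m_a(D)=\sum_{x\in D}B_a(x)$. Their *ideal values* are

$$\mu_a=nE_UB_a=n\prod_j\frac1{s_j}\binom{s_j}{a_j+1}.$$

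If $a$ is not mixed, then $\mu_a$ is an integer and every balanced design has $m_a=\mu_a$.

PROPOSITION 2.1. *There are expansions $C_a=\sum_{b\le a}q_{ab}s^{-b}B_b$ and $s^{-a}B_a=\sum_{b\le a}q'_{ab}C_b$. For $a\in\mathcal T$ the following hold.*

(i) *$|q_{ab}|,|q'_{ab}|\le K$. On $\mathcal D$ we have $|C_a|\le K$ and*

$$|C_a(x)-C_a(x')|\le K\sum_{j:\,a_j>0}|x_j-x_j'|/s_j.$$

(ii) *The coefficient $\kappa_a$ of $B_a$ in $C_a$ satisfies $\delta\le\kappa_as^a\le K$.*

PROOF. It suffices to treat one factor. The functions $s^{-i}\binom xi$, for $i\le\min(t,s-1)$, take values in $[0,1]$ and have Lipschitz constant at most $1/s$ on the levels. Their Gram matrix is positive definite for each $s$. As $s\to\infty$, it tends to the Gram matrix of the functions $u^i/i!$ on $[0,1]$. Its eigenvalues therefore lie in $[\delta,K]$, and the Gram–Schmidt process gives all the claims. □

The standard norms of the discrete Chebyshev polynomials [Szegő (1975), Section 2.8] give $\kappa_a=\prod_j\kappa(s_j,a_j)$, where

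$$\kappa(s,i)^2=\frac{(2i)!\,(2i+1)!}{(i!)^2\prod_{l=1}^i(s^2-l^2)}.$$

Since $E_UC_a=0$ for $a\ne0$, we have

$$S_a(D)=\kappa_a(m_a-\mu_a)+\sum_{0\ne b<a}q_{ab}s^{-b}(m_b-\mu_b). \tag{2.1}$$

Thus $D$ has resolution at least $t+1$ if and only if $m_a=\mu_a$ for all $a\in\mathcal T$. The next theorem finds the first degree at which this is impossible. We write $\langle x\rangle$ for the distance from $x$ to the nearest integer.

THEOREM 2.1. *Let $R$ be the minimum of $\sum_j(p^{e_j}-1)$ over all primes $p$ and integers $e_j$ with*

$$0\le e_j\le v_p(s_j),\qquad \sum_je_j=v_p(n)+1,$$

*and let $R=\infty$ if there are none. Then $R$ is the least degree $|a|$ for which $\mu_a$ is not an integer. Every $n$-run design has resolution at most $R$. If its resolution equals $R<\infty$, then*

$$\beta_R\ge\beta^*:=\frac1{n^2}\sum_{|a|=R}\kappa_a^2\langle\mu_a\rangle^2. \tag{2.2}$$

PROOF. Put

$$\rho(s,i)=\frac1s\binom s{i+1}=\frac1{i+1}\binom{s-1}i.$$

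If $v_p(\rho(s,i))=-e<0$, the first expression gives $e\le v_p(s)$ and the second gives $i\ge p^e-1$. Conversely, if $e\le v_p(s)$, then $\binom{s-1}{p^e-1}$ is prime to $p$ by Lucas's theorem. Hence $v_p(\rho(s,p^e-1))=-e$.

Now $\mu_a=n\prod_j\rho(s_j,a_j)$. If $p$ divides its denominator, the exponents $e$ arising from the individual factors sum to at least $v_p(n)+1$, so $|a|\ge R$. The choice $a_j=p^{e_j}-1$ attains $R$. The remaining claims follow from (2.1), because the $m_a$ are integers. □

COROLLARY 2.1. *Suppose that all $s_j=s$, and let $R_0$ be the number in (1.1). Then $R\ge R_0$. Equality holds if $k>v_p(n)$ for some prime $p$ attaining the minimum in (1.1), and in particular if $k\ge R_0$. In that case*

$$\beta^*=\frac1{n^2}\sum_p\binom{k}{v_p(n)+1}\,\kappa(s,p-1)^{2(v_p(n)+1)}\left\langle\frac{n}{p^{v_p(n)+1}}\right\rangle^2, \tag{2.3}$$

*where the sum is over the primes attaining that minimum.*

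PROOF. We have $p^e-1\ge e(p-1)$, with equality only for $e\le1$. This proves the first two claims. It also shows that, when $|a|=R_0$, the number $\mu_a$ can be nonintegral only if $a$ has $v_p(n)+1$ entries equal to $p-1$ and no other nonzero entries, for a minimizing prime $p$. For such $a$,

$$\mu_a=\frac{n}{p^{v_p(n)+1}}\binom{s-1}{p-1}^{v_p(n)+1}.$$

Since $\binom{s-1}{p-1}\equiv1\pmod p$, formula (2.3) follows. □

EXAMPLE 2.1. For $s=k=3$ and $n=36$, we have $R=6$ and $\kappa(3,2)^2=18$. Hence $\beta^*=18^3/(9\cdot36^2)=\frac12$. The design in Table 1 has indicator function $\frac43-\frac{2\sqrt2}3C_{222}$, so it attains this bound and has minimum aberration.

**3. Trades and completion.** A *trade* is a pair of small arrays, either of which can replace the other without disturbing balance. Trades given by finite differences are classical [Graver and Jurkat (1973); Wilson (1973)]. They repeat levels, however, and so cannot lie in a Latin hypercube. We separate the repeated levels by a digit construction in the spirit of Prouhet [see Wright (1959)].

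Fix $a\in\mathcal M$ and put $r=|a|$. A *step vector* $d$ for $a$ has $d_j=1$ off the support of $a$. On the support, $d_j$ is a power of $t+2$, possibly 1, not exceeding $\max\{1,s_j/(4t)\}$. Let $d^*$ be the largest step vector. Then

$$s_j':=s_j-a_jd_j\ge\frac{s_j}{t+1}\quad\text{for all }j,\qquad (d^*)^a\ge\delta s^a. \tag{3.1}$$

Let $\Delta^a_d$ be the operator that takes the forward difference with step $d_j$ in the $j$th variable $a_j$ times, for every $j$.

Choose $p\in\{2,3\}$, a *base* $u\in\mathbb Z^k$ and a set $J$ of factors. Let $j(1),\dots,j(r)$ be a list in which each $j$ occurs $a_j$ times. Consider arrays $y=(y_{li})$, where $1\le l\le r$ and $0\le i\le t$, with entries in $\{0,\dots,p-1\}$. Let $\xi_l$ be the residue of $\sum_iy_{li}$ modulo $p$, and keep only the arrays for which every $\xi_l$ is 0 or 1.

For each factor $j$, fix $l_j$ with $j(l_j)\ne j$. This is possible because $a$ is mixed. Let $N_j(y)$ be the integer whose base-$p$ digits are the entries of $y$ other than $y_{l_j0}$, in a fixed order. Define a run by

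$$x_j(y)=u_j+d_j\sum_{l:\,j(l)=j}\xi_l+\mathbf 1_{\{j\in J\}}(t+1)N_j(y). \tag{3.2}$$

Let $T^+$ consist of the runs with $r-\sum_l\xi_l$ even, and $T^-$ of the others. We call these the two *states* of a trade of *type* $a$. Each has at most $K$ runs, and the last term of (3.2) is at most $W=(t+1)3^{t(t+1)}$.

LEMMA 3.1. (i) *Column $j$ of $T^+$ is a rearrangement of column $j$ of $T^-$. If $j\in J$, its entries are distinct.*

(ii) *For $b\in\mathcal T$, the two states have the same $m_b$ and the same $S_b$ unless $b\ge a$. Moreover,*

$$m_a(T^+)-m_a(T^-)=p^{rt}d^a.$$

PROOF. In either state, the entries of $y$ other than $y_{l_j0}$ determine $\xi_{l_j}$ by parity, and hence determine $y$. These entries range over the same set in both states, and $x_j(y)$ depends only on them. This proves the first claim. If $j\in J$, then $x_j-u_j$ modulo $t+1$ gives $\sum_{j(l)=j}\xi_l$, because $d_j\equiv1\pmod{t+1}$. So $x_j$ determines $N_j(y)$, and hence $y$.

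For (ii), let $o(y)$ be the vector of last terms in (3.2). It is linear in the entries of $y$. There are $p^{rt}$ arrays with any given $\xi$, and among them any $t$ entries are independent and uniform. A polynomial in $y$ of degree at most $t$ therefore has the same average over these arrays as over all $p^{r(t+1)}$ arrays. Writing $E_y$ for the latter average, we obtain

$$\sum_{x\in T^+}f(x)-\sum_{x\in T^-}f(x)=p^{rt}E_y\,(\Delta_d^af)(u+o(y))$$

for every polynomial $f$ of degree at most $t$. Now $\Delta^a_dB_b=\Delta_d^aC_b=0$ unless $b\ge a$, and $\Delta_d^aB_a=d^a$. □

We shall twice use a standard form of Bonami's inequality [see O'Donnell (2014), Chapters 9 and 10]. Its short proof is included.

LEMMA 3.2. *Let $x_1,\dots,x_k$ be independent. For each $j$, let $1=\phi_{j,0},\phi_{j,1},\dots$ be at most $t+1$ orthonormal functions of $x_j$, each bounded by $K$. If $f=\sum_{|a|\le t}f_a\prod_j\phi_{j,a_j}$, then*

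$$P(|f|\ge\|f\|_2/2)\ge\delta,\qquad \|f\|_1\ge\delta\|f\|_2.$$

PROOF. Write $f=g+h$ with $h=\sum_{i\ge1}\phi_{k,i}h_i$, where $g$ and the $h_i$ do not involve $x_k$. Since $Eg^3h=0$ and $4gh^3\le2g^2h^2+2h^4$, we get

$$\|f\|_4^2\le\|g\|_4^2+4\|h\|_4^2\le\|g\|_4^2+4tK^2\sum_i\|h_i\|_4^2.$$

Induction on $k$ gives $\|f\|_4^2\le\sum_a(4tK^2)^{|a|}f_a^2$. The Paley–Zygmund inequality applied to $f^2$ gives the first claim, which implies the second. □

The next lemma extends a small, nearly neutral array to a balanced design with small errors.

LEMMA 3.3. *There is $\delta_0>0$, depending only on $t$, with the following property. Let $\mathcal G$ be a list of at most $\delta_0n$ points of $\mathcal D$ in which each level of factor $j$ occurs at most $\lambda_j$ times. Suppose that*

$$\sum_{b\in\mathcal T}S_b(\mathcal G)^2\le\delta_0^2n^2.$$

*Then $\mathcal G$ extends to a balanced $n$-run design $D$ with $|S_b(D)|\le K\sqrt{n\log k}$ for all $b\in\mathcal T$.*

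PROOF. Let $n'$ be the number of missing runs. Subtract a unit mass at each run of $\mathcal G$ from $nU$ and divide by $n'$. This gives a signed measure $w^*$ of total mass one. Its marginals $\nu_j$ are the distributions of the unused levels. Put $\nu=\prod_j\nu_j$ and $\sigma_b=\int C_b\,dw^*=-S_b(\mathcal G)/n'$. The vector $\sigma=(\sigma_b)_{b\in\mathcal T}$ has Euclidean norm at most $2\delta_0$.

We first find a probability measure $w$ with marginals $\nu_j$ and with $\int C_b\,dw=\sigma_b$ for all $b\in\mathcal T$. Each $\nu_j$ is within $2\delta_0$ of uniform in total variation. For small $\delta_0$ it therefore has orthonormal polynomials $Q_{j,i}$ for $i\le\min(t,s_j-1)$. For $i\ge1$, these are combinations, with bounded coefficients, of the centered contrasts $C_{j,l}-\int C_{j,l}\,d\nu_j$ with $1\le l\le i$. Put $Q_a=\prod_jQ_{j,a_j}$ and $\gamma_a=\int Q_a\,dw^*$ for $a\in\mathcal M$.

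Expanding $Q_a$ writes $\gamma_a$ as a sum of at most $K$ bounded multiples of products $\sigma_{b^1}\cdots\sigma_{b^h}$. Here $1\le h\le t$, and the supports of the indices $b^i\in\mathcal T$ partition the support of $a$. Each list $(b^1,\dots,b^h)$ arises from at most $K$ indices $a$. Hence

$$\|\gamma\|^2\le K\sum_{h=1}^t\|\sigma\|^{2h}\le K\delta_0^2.$$

It suffices to find $w$ with marginals $\nu_j$ and with $\int Q_a\,dw=\gamma_a$ for $a\in\mathcal M$. Suppose there is none. By separation of convex sets, there is a function

$$g=f+\sum_jh_j(x_j),\qquad f=\sum_{a\in\mathcal M}f_aQ_a,\qquad\int h_j\,d\nu_j=0,$$

whose maximum on the support of $\nu$ is less than $\sum_af_a\gamma_a$.

Take norms under $\nu$. Let $g_1=\sum_jh_j$. For $i\ge2$, let $g_i$ be the sum of the terms of $f$ that involve exactly $i$ factors. Resampling each coordinate independently with probability $1-\theta$, and averaging, maps $g$ to $\sum_{i=1}^t\theta^ig_i$. This operation does not increase the $L^1$ norm. Interpolation at $t+1$ values of $\theta\in[0,1]$ gives $\|g_i\|_1\le K\|g\|_1$, so $\|f\|_1\le K\|g\|_1$. Since $g$ has mean zero, Lemma 3.2 gives

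$$\delta\|f\|_2\le\tfrac12\|g\|_1\le\max g<\|f\|_2\|\gamma\|.$$

This is impossible when $\delta_0$ is small. So $w$ exists.

Now draw $n'$ independent runs from $w$. Apply Hoeffding's inequality to the contrasts and the Dvoretzky–Kiefer–Wolfowitz inequality to the $k$ columns. With positive probability, both of the following hold:

- Each $S_b$ of the sample is within $K\sqrt{n\log k}$ of $-S_b(\mathcal G)$.
- For each $j$ and each level, the number of sampled entries at or below that level differs from the corresponding number of unused entries by at most $K\sqrt{n\log k}$.

In each column, replace the $i$th smallest sampled entry by the $i$th smallest unused entry, for every $i$. Together with $\mathcal G$ this gives a balanced design. The total displacement in column $j$ is at most $Ks_j\sqrt{n\log k}$. By Proposition 2.1(i), each $S_b$ changes by at most $K\sqrt{n\log k}$. □

A trade of type $a$ affects all indices $b\ge a$. The last lemma shows that trades with random bases can adjust all of these at once.

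LEMMA 3.4. *Let $a\in\mathcal M$, $r=|a|$, $d=d^*$ and*

$$\psi(u)=(\Delta_d^aC_b(u))_{b\in\mathcal T,\;b\ge a}.$$

*Let $u_1,\dots,u_N$ be independent and uniform on $\prod_j\{0,\dots,s_j'-1\}$. Let $\varepsilon_1,\dots,\varepsilon_N$ be independent uniform signs, independent of the $u_g$. If $N\ge Kk^{t-r}\log k$, then with probability at least $1-e^{-\delta N}$ the set*

$$\Big\{\sum_{g=1}^N\pi_g\varepsilon_g\psi(u_g):0\le\pi_g\le1\Big\} \tag{3.3}$$

*contains the Euclidean ball of radius $\delta N$ about the origin.*

PROOF. The dimension is $m\le Kk^{t-r}$. Fix a unit vector $y$ and put $f(u)=y\cdot\psi(u)$. Each coordinate of $\psi$ is a product of functions of single factors. Off the support of $a$, these are the orthonormal polynomials of $u_j$.

On the support, the $a_j$th difference of $C_{j,a_j+i}$ is a bounded polynomial of degree $i<s_j'$. Its coefficient on $\binom{u_j}i$ is $\kappa(s_j,a_j+i)d_j^{a_j}$. By (3.1) and Proposition 2.1(ii), its coefficient on the $i$th orthonormal polynomial of $u_j$ is at least $\delta$. The change to orthonormal polynomials is thus given by a triangular matrix with bounded entries and bounded inverse. At most $t$ factors are involved, so $\|f\|_2\ge\delta$.

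Lemma 3.2 now gives $P\{\varepsilon_gf(u_g)\ge\delta\}\ge\delta$. By Hoeffding's inequality,

$$\sum_g\max\{0,\varepsilon_g\,y\cdot\psi(u_g)\}\ge\delta N \tag{3.4}$$

except with probability $e^{-\delta N}$. The left side is Lipschitz in $y$ with constant $KN\sqrt m$. A net of mesh $\delta/\sqrt m$ on the unit sphere has at most $\exp(Kk^{t-r}\log k)$ points. A union bound gives (3.4) for all unit $y$ simultaneously, with a smaller $\delta$. The left side of (3.4) is the support function of the convex set (3.3), and the lemma follows. □

**4. Existence and minimum aberration.** We can now show that every integer moment vector near the ideal one belongs to a balanced design.

THEOREM 4.1. *For each $t\ge2$ there is a constant $K_0$, depending only on $t$, with the following property. Suppose that*

$$n\ge K_0k^{t+2}\log k \tag{4.1}$$

*and that $s_1,\dots,s_k$ divide $n$. Let $z_a$, for $a\in\mathcal M$, be integers with $|z_a-\mu_a|\le\sqrt n\,s^a$. Then some balanced $n$-run design has $m_a=z_a$ for all $a\in\mathcal M$.*

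PROOF. We choose a small constant $\eta$ first and a large $K_0$ afterward. The constants $K$ below depend on neither. Put

$$L=\lceil(\log n)^2\rceil,\qquad n_r=\lfloor\eta n/k^r\rfloor,\qquad E_r=\sqrt{n\log k/k^{r-1}}.$$

By (4.1), $k\le n^{1/(t+2)}$. So $n_r$ and $E_r$ are at least a fixed positive power of $n$ for $r\le t$. We may therefore assume that both exceed $L^2$ and that $L\ge W$.

*Step 1. A stock of trades.* For each $a\in\mathcal M$, with $r=|a|$, take the following trades of type $a$.

- *Coarse trades.* Take $n_r$ trades with $p=2$ and step vector $d^*$, each in a state chosen by a fair coin.
- *Fine trades.* Fix a chain of step vectors from $(1,\dots,1)$ to $d^*$, in which each link multiplies one coordinate by $t+2$. Its length is at most $K\log n$. With $p=2$, take $n_r$ trades in each state for $d^*$, and $L$ trades in each state for every other member of the chain. With $p=3$, take $L$ trades in each state for $(1,\dots,1)$.

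There are at most $k^r$ types of degree $r$. The stock thus contains at most $K\eta n$ trades.

*Step 2. Placing the stock.* Let $J=\{j:\lambda_j<L\}$. For each trade, draw independently a provisional base, uniform on $\prod_j\{0,\dots,s_j'-1\}$. Its *provisional runs* are given by (3.2) with the last term omitted. They lie in $\mathcal D$. In each column they take at most $t+1$ values, which we call the *marks* of the trade. With positive probability, the following three statements hold together.

(a) For every $j$ and every interval $I$ of levels with $|I|\lambda_j\ge L$, at most $K\eta|I|\lambda_j$ trades have a mark in $I$ in column $j$.

(b) The list $\mathcal P$ of all provisional runs satisfies $\sum_{b\in\mathcal T}S_b(\mathcal P)^2\le K\eta^2n^2$.

(c) For every $a\in\mathcal M$, the provisional bases of the coarse trades of type $a$ satisfy the conclusion of Lemma 3.4. Here $\varepsilon_g=1$ for a trade in state $T^-$ and $\varepsilon_g=-1$ otherwise.

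For (a), a given trade has a mark in $I$ with probability at most $(t+1)^2|I|/s_j$, by (3.1). Chernoff's bound gives a failure probability of at most $e^{-\eta L}$ for each of at most $n^3$ pairs $(j,I)$.

For (b), a trade of type $a$ has mean contribution zero to $S_b$ unless the support of $b$ lies in that of $a$. There are at most $K$ such $b$. The contributions of different trades are bounded and independent. Hence

$$E\sum_bS_b(\mathcal P)^2\le K(\eta n)^2+K|\mathcal T|\eta n\le K\eta^2n^2,$$

and (b) holds with probability at least $3/4$ by Markov's inequality.

For (c), we have $n_r\ge\frac12\eta K_0k^{t+2-r}\log k$. So Lemma 3.4 applies, and the total failure probability is small when $K_0$ is large.

Fix an outcome satisfying (a)–(c). We now choose the actual bases so that no level is overused. For $j\notin J$, keep the provisional coordinate. By (a), applied to single levels, each level is used at most $K\eta\lambda_j\le\lambda_j$ times.

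For $j\in J$ we have $s_j>n/L$. Treat the trades one at a time. For the $j$th coordinate of the base, consider $L$ consecutive candidates in $[0,s_j'-1-W]$, all within $2L$ of the provisional value. Every actual entry then lies within $3L$ of the corresponding mark. An earlier trade can interfere only if it has a mark within $6L$ of one of the present marks. By (a), there are at most $K\eta L\lambda_j$ such trades. They exhaust at most $K\eta L$ levels, and each exhausted level excludes at most $K$ candidates. For small $\eta$, some candidate remains. It is usable because the entries of a trade in this column are distinct, by Lemma 3.1(i).

Let $\mathcal G$ be the list of all actual runs. By Proposition 2.1(i),

$$|C_b(x)-C_b(x')|\le KL^2/n \tag{4.2}$$

whenever $x$ is an actual run, in either state, and $x'$ is its provisional version. Together with (b), this shows that $\mathcal G$ satisfies the hypotheses of Lemma 3.3 if $\eta$ is small. Fix such an $\eta$.

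*Step 3. An approximate design.* By Lemma 3.3, extend $\mathcal G$ to a balanced design $D$. Set $z_b=\mu_b$ for the indices that are not mixed. Let $S_b^*$ be the right side of (2.1) with $z$ in place of $m$, and call $e_b=S_b^*-S_b(D)$ the *error* at $b$. Since $|S_b^*|\le K\sqrt n$, all errors are at most $KE_1$ in absolute value. Switching trades preserves balance, so the errors at indices that are not mixed are zero and remain zero.

*Step 4. Removing the errors.* We proceed through $r=2,\dots,t$. Suppose that

$$e_b=0\quad\text{for }|b|<r,\qquad |e_b|\le KE_{r-1}\quad\text{for all }b\in\mathcal T. \tag{4.3}$$

This holds for $r=2$. We establish it for $r+1$ by switching trades whose types have degree $r$. By Lemma 3.1(ii), these do not affect any lower degree.

Assign each $b\in\mathcal M$ with $|b|\ge r$ to one mixed index $a\le b$ of degree $r$. For each such $a$, define a vector $y$ indexed by the $b\ge a$ in $\mathcal T$. Put $y_b=e_b$ if $b$ is assigned to $a$, and $y_b=0$ otherwise. Then

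$$\frac{\|y\|}{n_r}\le\frac{KE_{r-1}k^{(t-r)/2}}{n_r}\le\frac K\eta\sqrt{\frac{k^{t+2}\log k}{n}}\le\frac{K}{\eta\sqrt{K_0}}.$$

For large $K_0$, property (c) gives $\pi_g\in[0,1]$ with

$$y=\sum_g\pi_g\,\varepsilon_g2^{rt}\psi(u_g),$$

where $g$ runs over the coarse trades of type $a$ and $u_g$ is the provisional base. By (4.2), switching trade $g$ changes $S_b$ by $\varepsilon_g2^{rt}\psi_b(u_g)$, up to an error of $KL^2/n$.

Switch each $g$ independently with probability $\pi_g$. By Hoeffding's inequality, some outcome changes every $S_b$ with $b\ge a$ by $y_b$, up to an error of

$$K\sqrt{n_r\log k}+KL^2\le KE_r.$$

Do this for every $a$ of degree $r$. Each $b$ lies above at most $2^t$ such indices. All errors are now at most $KE_r$.

It remains to make the errors of degree $r$ exactly zero. Let $a\in\mathcal M$ have degree $r$. All lower-degree errors vanish, so (2.1) gives $e_a=\kappa_a(z_a-m_a)$. Thus $z_a-m_a$ is an integer of absolute value at most $KE_rs^a$.

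By Lemma 3.1(ii), a fine trade with $p=2$ changes $m_a$ by $2^{rt}d^a$, and both signs are available. Along the chain these amounts rise from $2^{rt}$ to at least $\delta s^a$, with successive ratios at most $(t+2)^t$. Use them greedily, starting with the largest. This takes at most $KE_r$ trades with step vector $d^*$ and at most $K$ with each other step vector. It leaves a remainder smaller than $2^{rt}$ in absolute value. That remainder is an integer combination of $2^{rt}$ and $3^{rt}$ with bounded coefficients. At most $K$ further trades with step vector $(1,\dots,1)$ remove it.

The stock suffices, because $KE_r\le n_r$ by (4.1) and $K\le L$. Altogether at most $KE_r$ fine trades of type $a$ are switched. They affect no other index of degree $r$, and they change each $S_b$ with $b>a$ by at most $KE_r$. Doing this for every $a$ proves (4.3) for $r+1$.

After $r=t$ all errors vanish, and (2.1) gives $m_a=z_a$ for all $a\in\mathcal M$. □

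For an integer vector $z=(z_a)_{a\in\mathcal T}$, define $S_a(z)$ by (2.1) with $z$ in place of $m$, and put $\beta_r(z)=n^{-2}\sum_{|a|=r}S_a(z)^2$. The search over designs now reduces to a search over such vectors.

THEOREM 4.2. *Suppose that (4.1) holds and that $s_1,\dots,s_k$ divide $n$. The sequential minimum of $(\beta_1,\dots,\beta_t)$ over all $n$-run designs equals the sequential minimum of $(\beta_1(z),\dots,\beta_t(z))$ over all integer vectors $z$. It is attained by a balanced design. In particular, with $R$ and $\beta^*$ as in Theorem 2.1:*

(i) *A balanced design of resolution at least $t+1$ exists if and only if $R>t$.*

(ii) *If $R\le t$, every minimum aberration design has resolution $R$ and $\beta_R=\beta^*$.*

PROOF. Every design gives an integer vector, so only attainment needs proof. Suppose the coordinates of degree less than $r$ are fixed. For $|a|=r$, the number $S_a(z)$ then depends only on $z_a$, and it moves in steps of $\kappa_a$. So $\beta_r(z)$ is smallest exactly when every $z_a$ is chosen to make $|S_a(z)|\le\kappa_a/2$. There are at most two choices for each $a$. A sequential minimizer $z$ therefore exists, and it satisfies $|S_a(z)|\le\kappa_a/2\le K$ for all $a\in\mathcal T$.

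If $a$ is not mixed, then $\mu_a$ is an integer and (2.1) involves no mixed index. By induction on the degree, $z_a=\mu_a$ for all such $a$. For mixed $a$, Proposition 2.1(i) gives $|z_a-\mu_a|\le Ks^a\le\sqrt n\,s^a$, after enlarging $K_0$ if necessary. Theorem 4.1 supplies a balanced design with these moments.

Finally, the minimizer has $z_a=\mu_a$ for $|a|<R$, and $z_a$ is an integer nearest to $\mu_a$ for $|a|=R$. This proves (i) and (ii). □

COROLLARY 4.1. *Let $k\ge t$, let $s\ge2$ divide $n$, and suppose that (4.1) holds. A balanced design with $n$ runs, $k$ factors at $s$ levels and resolution at least $t+1$ exists if and only if*

$$p^{\lfloor t/(p-1)\rfloor}\text{ divides }n\text{ for every prime }p\text{ dividing }s. \tag{4.4}$$

*If (4.4) fails, the highest resolution is (1.1), and the smallest possible value of the first nonzero wordlength at that resolution is (2.3).*

PROOF. Condition (4.4) says that $R_0>t$. If it fails, then $R_0\le t\le k$. Apply Corollary 2.1 and Theorem 4.2. □

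Table 2 lists the conditions for low resolutions. Primes $p\ge5$ impose nothing beyond $s\mid n$ until resolution IX.

TABLE 2
*Required divisors of the run size*

| Resolution at least | III | IV | V | VI | VII |
|---|---|---|---|---|---|
| If $s$ is even | 4 | 8 | 16 | 32 | 64 |
| If $s$ is a multiple of 3 | 3 | 3 | 9 | 9 | 27 |

EXAMPLE 4.1. Take $s=n$, $k\ge4$ and $n\ge K_0k^6\log k$. A Latin hypercube that is orthogonal for the full second-order model exists if and only if $n$ is odd or a multiple of 16, and is also prime to 3 or a multiple of 9. If $n$ is an odd multiple of 3 but not of 9, a minimum aberration Latin hypercube has resolution IV and

$$\beta_4=\binom k2\left\{\frac{240}{n(n^2-1)(n^2-4)}\right\}^2.$$

If $n\equiv2\pmod4$, it has resolution II and $\beta_2=\binom k2\{6/(n^3-n)\}^2$.

EXAMPLE 4.2. Take one two-level factor and seven three-level factors, as in $L_{18}$. Let $n=18m$ with $m$ prime to 3. The prime 2 contributes nothing in Theorem 2.1, and the prime 3 gives $R=6$. For all large $m$ the highest resolution is therefore VI, although no orthogonal array of strength three has such a run size.

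**5. Concluding remarks and some discussion.** For nominal factors, strength $t$ forces $s^t$ to divide the run size. For quantitative factors, only the primes $p\le t+1$ that divide a number of levels restrict it further than balance does. The threshold (4.1) does not involve the numbers of levels at all.

The argument is not tied to total degree. Let $\mathcal S\subset\mathcal T$ be any hierarchical set of effects, so that $0\ne b\le a\in\mathcal S$ implies $b\in\mathcal S$. Apply Theorem 4.1 with each $z_a$ an integer nearest to $\mu_a$. Under (4.1), a balanced design with $S_a=0$ for all $a\in\mathcal S$ then exists if and only if $\mu_a$ is an integer for all $a\in\mathcal S$.

Some threshold polynomial in $k$ is necessary. At resolution $t+1$, the contrasts of degree at most $\lfloor t/2\rfloor$ are orthogonal over the runs. As in Rao (1947), this gives $n\ge\binom k{\lfloor t/2\rfloor}$. We have not closed the gap between the exponents $\lfloor t/2\rfloor$ and $t+2$. For special run sizes, the constructions cited in Section 1 accommodate many more factors than (4.1) allows. The proof also gives a very large value of $K_0$, so it does not replace computer search for small designs. The bounds of Section 2 hold for every run size, however, and they can certify optimality, as in Example 2.1. The smallest exponent for which Theorem 4.2 holds at all run sizes remains to be found.
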